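\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\title{Potential Wadge classes via determinacy and category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\ufootnote#1{\let\savedthfn\thefootnote\let\thefootnote\relax
\footnote{#1}\let\thefootnote\savedthfn\addtocounter{footnote}{-1}}

\newcommand{\G}{{\bf\Gamma}}
\newcommand{\La}{{\bf\Lambda}}
\newcommand{\Sig}[1]{{\bf\Sigma}^{0}_{#1}}
\newcommand{\Del}[1]{{\bf\Delta}^{0}_{#1}}
\newcommand{\pot}{\mbox{\rm pot}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bS}{\mathbb{S}}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.}\ }{\hfill$\square$\bigskip}
\newcommand{\notation}{\noindent{\bf Notation.}\ }
\newcommand{\step}{\medskip\noindent$\bullet$\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

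\maketitle

\ufootnote{{\it 2020 Mathematics Subject Classification.}~Primary: 03E15, Secondary: 54H05, 03E60}

\ufootnote{{\it Keywords and phrases.}~Potential complexity, Wadge classes, Borel determinacy, Baire category}

\noindent{\bf Abstract.} We give a short proof of Lecomte's dichotomy for potentially $\G$ sets,
where $\G$ is any Wadge class of Borel sets or any class $\Del{\xi}$, in every dimension
$2\leq d\leq\omega$. Baire category and Borel determinacy provide a Polish space of reductions in
dimension one. A construction that involves no Borel class then assembles them into a product of
continuous maps. We use neither effective descriptive set theory nor the representation theorem
for Borel sets.

\section{Introduction}

We follow [K] for notation and for the classical theorems. Throughout, $d$ is a cardinal with
$2\leq d\leq\omega$. A set $D$ {\it separates} $A_0$ from $A_1$ if $A_0\subseteq D\subseteq\neg A_1$.

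\begin{defi}
A Borel set $A\subseteq\omega^\omega$ determines a {\rm Wadge class of Borel sets} $\G$, for which
$A$ is {\rm complete}: if $X$ is a $0$-dimensional Polish space, then $\G(X)$ consists of the
pre-images of $A$ under the continuous maps from $X$ into $\omega^\omega$.
\end{defi}

The class of complements is denoted by $\check\G$, and $\G$ is {\it self-dual} if $\G=\check\G$.
From now on $\G$ stands for a Wadge class of Borel sets, self-dual or not, or for one of the
classes $\Del{\xi}$, $1\leq\xi<\omega_1$.

\begin{defi}
Let $(X_i)_{i\in d}$ be Polish spaces. A {\rm refinement} is a product topology
$\tau=\prod_{i\in d}\tau_i$, where $\tau_i$ is a $0$-dimensional Polish topology on $X_i$ finer than
the given one. A subset of $\prod_{i\in d}X_i$ is $\pot(\G)$ if it is in $\G$ for some refinement.
\end{defi}

If $S^0,S^1\subseteq(d^\omega)^d$ and $A_0,A_1\subseteq\prod_{i\in d}X_i$, then we write
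$(S^0,S^1)\leq(A_0,A_1)$ when there are continuous maps $f_i:d^\omega\rightarrow X_i$ whose product
sends $S^0$ into $A_0$ and $S^1$ into $A_1$. Our purpose is to give a simple proof of the main
result of [L2].

\begin{thm}\label{main} {\rm (Lecomte)}
For each $\G$ there are Borel sets $\bS^0,\bS^1\subseteq(d^\omega)^d$ with the following property.
Whenever $(X_i)_{i\in d}$ are Polish spaces and $A_0,A_1\subseteq\prod_{i\in d}X_i$ are disjoint and
analytic, exactly one of the following holds:\smallskip

\noindent (a) Some $\pot(\G)$ set separates $A_0$ from $A_1$.\smallskip

\noindent (b) $(\bS^0,\bS^1)\leq(A_0,A_1)$.
\end{thm}

The one-dimensional version is due to Louveau and Saint Raymond ([Lo-SR1], [Lo-SR2]), and was
proved again with true stages in [Da-G-H-T]. The case of the non self-dual Borel classes in the
plane is in [L1]. The only proof of Theorem \ref{main} that we know of is that of [L2]. It
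codes the Wadge classes by effective inductive definitions, and applies the representation theorem
of Debs and Saint Raymond [D-SR] repeatedly along a well-founded tree. The reduction is then built
while keeping track of all the resulting tree relations and of a transfinite family of effective
topologies.

As in [L2], we split the theorem into an existence statement and a reduction statement.\bigskip

\notation If $T$ is a tree on $d^d$, then $T_n$ is its $n$th level and $[T]$ is the set of its
infinite branches. We view $t\in T_n$ as a tuple $(t_i)_{i\in d}$ of elements of $d^n$, and $[T]$ as
a subset of $(d^\omega)^d$. Let ${\cal G}_n$ be the bipartite graph that joins each $t\in T_n$ to the
pairs $(i,t_i)$, $i\in d$.

\begin{defi}
(a) The tree $T$ is {\rm acyclic} if, for each $n$, the level $T_n$ is finite and ${\cal G}_n$ has no
cycle.\smallskip

\noindent (b) A pair $(S^0,S^1)$ of disjoint Borel subsets of a Polish space is $\G$-{\rm simple} if
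$\psi^{-1}(S^1)\in\G$ for every continuous map $\psi$ from a $0$-dimensional Polish space into
$S^0\cup S^1$.
\end{defi}

If $T$ is acyclic, then $[T]$ is compact, and its topology as a set of branches is the one
induced by $(d^\omega)^d$.

\begin{thm}\label{exist}
There is an acyclic tree $T$ such that, for each $\G$, some $\G$-simple pair $(\bS^0,\bS^1)$ of
subsets of $[T]$ is not separable by a $\pot(\G)$ set.
\end{thm}

\begin{thm}\label{reduce}
Let $T$ be an acyclic tree, $(S^0,S^1)$ a $\G$-simple pair of subsets of $[T]$, and $A_0,A_1$ disjoint
analytic subsets of a product $\prod_{i\in d}X_i$ of Polish spaces. If no $\pot(\G)$ set separates
$A_0$ from $A_1$, then $(S^0,S^1)\leq(A_0,A_1)$.
\end{thm}

Theorem \ref{main} follows. Indeed, (a) or (b) holds by Theorem \ref{reduce}. If both held, then we
could refine the topology of each copy of $d^\omega$ to make $f_i$ continuous into $(X_i,\tau_i)$,
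where $\tau$ witnesses (a). The pre-image of the separating set would contradict Theorem
\ref{exist}.\bigskip

The main idea is to attach to each branch of $T$ a whole one-dimensional reduction, rather than a
point of $\prod_{i\in d}X_i$. We find a Polish space $Y$ of such reductions which contains, for each
refinement $\tau$, a $\tau$-continuous one. Any limit taken in $Y$ is again a reduction. So
when we pass to dimension $d$, we no longer have to steer points into $A_0$ or $A_1$, and the class
$\G$ disappears from the construction. To get $Y$, we only prove by hand a non-separation
result, by a category argument. Borel determinacy turns it into continuous maps.

Apart from [K], the only result that we quote is the classification of the Wadge classes of Borel
sets (Theorem \ref{class}), on which [L2] also relies. In particular, the one-dimensional theorem
is not assumed: it is a by-product of Theorem \ref{family}. The price is the use of Borel
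determinacy, whereas the construction in [L2] involves no game. We do not address the effective
version of the dichotomy or the injectivity questions, which are also studied in [L2].

Several ideas are borrowed. Trees with acyclic levels come from [L1] and [L2], and our
tree is a simplified form of the one found there. Lemma \ref{amalg} is a boldface form of a lemma
of Debs (4.1.3 in [L2]). Detecting Borel complexity by category in a finer topology goes back to
Louveau [Lo1] and M\'atrai [M\'a]; see also [G-L-T-Z]. Lemma \ref{coding} is a category form of jump
inversion, a tool brought to Wadge theory in [Ki-Mo], and its limit step resembles the infinite
compositions of [Lo-SR1]. The game in Lemma \ref{generic} is the extended Wadge game of Louveau and
Saint Raymond. Finally, the use of large configurations in Section 4.3 follows the classical proofs
of the $\mathbb{G}_0$ dichotomy of [K-S-T] given by Miller [Mi] and, in an unpublished note, by
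Bernshteyn.

Section 2 contains the category argument. We prove Theorem \ref{exist} in Section 3 and Theorem
\ref{reduce} in Section 4. In Section 5 we recover the two more specific forms of Theorem
\ref{main} stated in [L2].

\section{Some complicated sets in dimension one}

In this section all spaces are separable, metrizable and $0$-dimensional, except for the parameter
spaces and the fine topologies below, which are Polish.

\subsection{Descriptions}

\begin{defi}
The {\rm descriptions} are generated as follows. The constants $0$, $1$, $\bot$ are descriptions.
If $\eta<\omega_1$ and each $u_p$, $p\in\omega$, is a constant or a description of level at least
$\eta$, then $u=\big(\eta,(u_p)_{p\in\omega}\big)$ is a description of {\rm level} $\eta$.\smallskip

We set $\G_0(X):=\{\emptyset\}$ and $\G_1(X):=\{X\}$. The class $\G_\bot(X)$ is empty, except that
$\G_\bot(\emptyset):=\{\emptyset\}$. If $u=\big(\eta,(u_p)_{p\in\omega}\big)$, then $D\in\G_u(X)$
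means that there are pairwise disjoint sets $C_n\in\Sig{1+\eta}(X)$, $n\in\omega$, such that
$$D\cap C_n\in\bigcup_{p\geq 1}\G_{u_p}(C_n)\mbox{ for each }n,\ \mbox{ and }\
D\cap C_\infty\in\G_{u_0}(C_\infty),\mbox{ where }C_\infty:=X\setminus\bigcup_{n\in\omega}C_n.$$
\end{defi}

So $u_0=\bot$ just says that the $C_n$'s cover $X$. A description is a labelled well-founded tree, and
its {\it rank} is the rank of this tree. Let $u^\eta$ be obtained from $u$ by replacing each ordinal
label $\theta$ with $\eta+\theta$, the constants being unchanged. Any description of level $\eta$ is of
the form $v^\eta$, where $v$ has level $0$ and the same rank.

If $f$ is $\Sig{1+\eta}$-measurable, then the pre-image under $f$ of a $\Sig{1+\theta}$ set is
$\Sig{1+\eta+\theta}$. Hence, by induction on $u$,
\begin{equation}\label{pre}
\mbox{the pre-image of a $\G_u$ set under a $\Sig{1+\eta}$-measurable map is in $\G_{u^\eta}$.}
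\end{equation}
In particular, $\G_u$ is closed under continuous pre-images, and thus under restriction to
subspaces.

\begin{thm}\label{class}
Let $\G$ be a Wadge class of Borel sets, with complete set $A$.\smallskip

\noindent (a) {\rm (Louveau-Saint Raymond)} If $\G$ is not self-dual, then
$\G(\omega^\omega)=\G_u(\omega^\omega)$ for some description $u$ in which $\bot$ does not
occur.\smallskip

\noindent (b) {\rm (Steel-Van Wesep)} If $\G$ is self-dual, then $A=\bigcup_{n\in\omega}(A_n\cap V_n)$,
where the $V_n$'s are disjoint clopen sets covering $\omega^\omega$, and each
$A_n\in\G(\omega^\omega)$ is complete for a non self-dual Wadge class.
\end{thm}

For (b), see Section 5 of [C-Me-M\"u]. Part (a) is in [Lo-SR2], which builds on [Lo2], and is
recalled as 5.1.1--5.1.3 in [L2]. Our presentation differs in two inessential ways. First, these
sources allow passing to the dual class at any node. This can be confined to the leaves, since
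$\check\G_u$ is obtained by exchanging the constants $0$ and $1$. Second, they require $D$ to agree
on each piece with a $\G_{u_p}$ subset of the whole space. This gives the same classes, because a
$\G_u$ subset of a subspace is the trace of a $\G_u$ subset of the whole space when $\bot$ does not
occur in $u$. To see this, extend the $C_n$'s, make them disjoint by the generalized reduction
property (22.16 in [K]), and use induction on $u$.

\begin{cor}\label{desc}
For each $\G$ there is a description $u$ such that $\G(X)=\G_u(X)$ for every $0$-dimensional Polish
space $X$.
\end{cor}

\begin{proof}
Both classes are closed under continuous pre-images, and a nonempty $X$ is homeomorphic to a retract of
$\omega^\omega$ (7.8 and 2.8 in [K]). So we may assume that $X=\omega^\omega$, and the non self-dual
case is Theorem \ref{class}.(a). For $\Del{1+\eta}$ take $u:=\big(\eta,(\bot,0,1,1,\ldots)\big)$. In
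the situation of Theorem \ref{class}.(b), let $u_{n+1}$ describe the class of $A_n$, and take
$u:=\big(0,(\bot,u_1,u_2,\ldots)\big)$. Then $A\in\G_u$, so $\G\subseteq\G_u$. Conversely, a $\G_u$
set is in $\G$ on each piece of a clopen partition, and the reductions to $A$ can be glued together.
\end{proof}

\subsection{Codings}

The next lemma hides a point $x$ inside a point $\Phi(e,x)$, using a parameter $e$. One can recover
$x$ with $\eta$ more Borel levels, and for a generic $e$ these levels reveal nothing else. We write
$\Phi_e$ for $\Phi(e,\cdot)$.

\begin{lem}\label{coding}
For each $\eta<\omega_1$ there are a nonempty Polish space $E$ and a continuous injection
$\Phi:E\times 2^\omega\rightarrow 2^\omega$, called an $\eta$-{\rm coding}, such that\smallskip

\noindent (a) The map $\Phi(e,x)\mapsto x$ is $\Sig{1+\eta}$-measurable on the range of
$\Phi$.\smallskip

\noindent (b) If $\theta<\omega_1$ and $B\in\Sig{1+\eta+\theta}(2^\omega)$, then
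$\Phi_e^{-1}(B)\in\Sig{1+\theta}$ for comeager many $e$.\smallskip

\noindent (c) For each $n$, $\Phi(e,x)\vert n$ depends only on $e$ and $x\vert n$.
\end{lem}

\begin{proof}
It suffices to check (b) for $\theta=0$. The general case follows by induction on $\theta$, since
for $\theta>0$ the set $B$ is a countable union of complements of sets in
$\bigcup_{\theta'<\theta}\Sig{1+\eta+\theta'}$. We argue by induction on $\eta$. If $\eta=0$, then we
take for $E$ a singleton and $\Phi(e,x):=x$.

\step Let $\eta=1$. Choose pairwise distinct points $q_{j,b}\in 2^\omega$, for $j\in\omega$ and
$b\in 2$, such that every nonempty open set contains both $q_{j,0}$ and $q_{j,1}$ for some $j$. We set
$E:=\omega^\omega$ and
$$\Phi(e,x):=(q_{e(n),x(n)})_{n\in\omega}\in(2^\omega)^\omega.$$
Here $(2^\omega)^\omega$ is identified with $2^\omega$ through a pairing function with
$\langle n,k\rangle\geq n$, which gives (c). The map $\Phi$ is continuous and one-to-one. We have
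$x(n)=b$ exactly when the $n$th term of $\Phi(e,x)$ is in the countable set
$\{q_{j,b}\mid j\in\omega\}$, which gives (a).

For (b), it is enough to see that if $P\subseteq(2^\omega)^\omega$ is closed, then $\Phi_e^{-1}(P)$ is
clopen for all $e$ in a dense open set. Let $e\vert k$ be given. For $s\in 2^k$, let
$P_s\subseteq(2^\omega)^{\omega\setminus k}$ be the section of $P$ at $(q_{e(n),s(n)})_{n<k}$. These
finitely many closed sets have nowhere dense boundaries. So there are $l\geq k$ and nonempty open sets
$V_n$, $k\leq n<l$, such that the box $\prod_{k\leq n<l}V_n\times(2^\omega)^{\omega\setminus l}$ is,
for each $s$, contained in $P_s$ or disjoint from it. For $k\leq n<l$, choose $e(n)$ with
$q_{e(n),0},q_{e(n),1}\in V_n$. However $e\vert l$ is extended, the truth of $\Phi(e,x)\in P$ depends
only on $x\vert k$.

\step Let $\eta\geq 2$. Choose ordinals $\theta_m<\eta$ such that the partial sums
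$\eta_m:=\sum_{j<m}\theta_j$ have supremum $\eta$. (If $\eta=\zeta+1$, take $\zeta,1,0,0,\ldots$)
Let $\Psi^m$ be a $\theta_m$-coding with parameter space $E_m$, and $E:=\prod_{m\in\omega}E_m$.
Given $(e,x)$, consider the equations
$$y_m=x(m)^\frown\Psi^m(e_m,y_{m+1})\qquad(m\in\omega).$$
By (c), they determine $y_m\vert(n+1)$ from $x(m)$, $e_m$ and $y_{m+1}\vert n$. By induction on $n$,
they have a unique solution $(y_m)_{m\in\omega}$ in $2^\omega$, each $y_m$ is continuous in $(e,x)$,
and $y_m\vert n$ depends only on $e$ and $x\vert(m+n)$. We set $\Phi(e,x):=y_0$, so that (c) holds.

The point $y_m$ determines $x(m)$, $e_m$ and $y_{m+1}$, so $\Phi$ is one-to-one. Moreover
$y_{m+1}$ is a $\Sig{1+\theta_m}$-measurable function of $y_m$. Thus $y_m$, and with it $x(m)$, is a
$\Sig{1+\eta_m}$-measurable function of $y_0$. This gives (a).

A $\Sig{1+\eta}$ set is a countable union of sets in $\bigcup_m\Sig{1+\eta_m}$. So for (b) we may assume
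that $B\in\Sig{1+\eta_m}$. For $s\in 2^m$, we pull $B$ back successively under the maps
$y\mapsto s(j)^\frown\Psi^j(e_j,y)$, for $j=0,\ldots,m-1$, and apply (b) to each $\Psi^j$. We see
that for comeager many $e_0$, for comeager many $e_1$, \ldots, for comeager many $e_{m-1}$, the
resulting set $B_s$ is open for every $s\in 2^m$. Since
$$\Phi(e,x)\in B\ \Leftrightarrow\ y_m\in B_{x\vert m},$$
the set $\Phi_e^{-1}(B)$ is then open, whatever $(e_j)_{j\geq m}$ is. Now $\Phi_e^{-1}(B)$ is open
if and only if
$$\forall x\ \Big(\Phi(e,x)\in B\Rightarrow\exists n\ \forall x'\
\big(x'\vert n=x\vert n\Rightarrow\Phi(e,x')\in B\big)\Big).$$
The set of such $e$ is co-analytic, so that it has the Baire property, as do its sections. It is
comeager by the Kuratowski-Ulam theorem (8.41 in [K]).
\end{proof}

Only countably many sets $C_n$ are involved in witnessing that a set is in $\G_{v^\eta}$. So (b) and
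an induction on $v$ give, for $X\subseteq 2^\omega$,
\begin{equation}\label{down}
D\in\G_{v^\eta}(X)\ \Rightarrow\ \Phi_e^{-1}(D)\in\G_v\big(\Phi_e^{-1}(X)\big)
\mbox{ for comeager many }e.
\end{equation}

\subsection{Tests}

\begin{defi}\label{test}
A {\rm test} for a description $u$ is a pair $(H_0,H_1)$ of disjoint subsets of $2^\omega$, each
equipped with a Polish topology finer than the usual one, called its {\rm fine} topology, such
that\smallskip

\noindent (a) $H_1\in\G_u(H_0\cup H_1)$, for the usual topology.\smallskip

\noindent (b) No $D\in\G_u(2^\omega)$ is both comeager in $H_0$ and meager in $H_1$, for the fine
topologies.
\end{defi}

By the Lusin-Souslin theorem (15.1 in [K]), $H_0$, $H_1$ and their fine open subsets are Borel in
$2^\omega$.

\begin{thm}\label{tests}
Every description has a test.
\end{thm}

\begin{proof}
We argue by induction on the rank. For the constants $0$, $1$, $\bot$ we take respectively
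$(\{0^\infty\},\emptyset)$, $(\emptyset,\{0^\infty\})$, $(\emptyset,\emptyset)$.

\step Let $u=\big(0,(u_p)_{p\in\omega}\big)$, and let $(H^p_0,H^p_1)$ be a test for $u_p$. It is
enough to build a test inside $\omega^\omega$ instead of $2^\omega$, since $\omega^\omega$ embeds
into $2^\omega$ and $\G_u$ is closed under restriction. For $s\in 2^{<\omega}$ and $p\geq 1$, define
$j_{s,p}:2^\omega\rightarrow\omega^\omega$ by $j_{s,p}(x):=s^\frown(p+1)^\frown x$. We set
$$H_\ep:=H^0_\ep\cup\bigcup_{s\in 2^{<\omega},\ p\geq 1}j_{s,p}[H^p_\ep].$$
This union is disjoint, and we give it the sum of the fine topologies. The traces of the basic open
sets $N_{s^\frown(p+1)}$ on $H_0\cup H_1$ witness (a).

Suppose that $D\in\G_u(\omega^\omega)$, with open witnesses $C_n$, violates (b). If no $C_n$ meets
$2^\omega$, then $D\cap 2^\omega\in\G_{u_0}(2^\omega)$, contradicting (b) for $u_0$. Otherwise
$N_s\subseteq C_n$ for some $s\in 2^{<\omega}$ and some $n$, and $D\cap C_n\in\G_{u_p}(C_n)$ for some
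$p\geq 1$. Then $j_{s,p}^{-1}(D)\in\G_{u_p}(2^\omega)$, contradicting (b) for $u_p$.

\step Let $u$ have level $\eta>0$. Write $u=v^\eta$, where $v$ has level $0$ and the same rank.
The previous point gives a test $(H_0,H_1)$ for $v$. Let $\Phi$ be an $\eta$-coding. We set
$H'_\ep:=\Phi[E\times H_\ep]$, with the image of the product of the topology of $E$ and the fine
topology of $H_\ep$. Then (a) holds by Lemma \ref{coding}.(a) and (\ref{pre}).

Suppose that $D\in\G_u(2^\omega)$ is comeager in $H'_0$ and meager in $H'_1$. By the Kuratowski-Ulam
theorem and (\ref{down}), there is $e$ such that $\Phi_e^{-1}(D)$ is comeager in $H_0$, meager in
$H_1$, and in $\G_v(2^\omega)$. This contradicts (b) for $v$.
\end{proof}

In the next two sections we fix $\G$, a description $u$ given by Corollary \ref{desc}, and a test
$(H_0,H_1)$ for $u$. By (a) and (\ref{pre}), the pair $(H_0,H_1)$ is $\G$-simple. We set
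$H:=H_0\cup H_1$, which is nonempty by (b). Its fine topology is the sum of those of $H_0$ and
$H_1$, and category in $H$ always refers to it.

\section{The proof of Theorem \ref{exist}}

\notation For $j\in d$, let $\bar j\in d^d$ be the {\it constant letter} with value $j$, and let
$\delta:=(i)_{i\in d}$. We set $J_n:=\{j\in d\mid j\leq n\}$, $T_0:=\{\emptyset\}$ and
$$T_{n+1}:=\{t^\frown\bar j\mid t\in T_n\wedge j\in J_n\}\cup\{s_n{}^\frown\delta\}.$$
Here $s_n\in T_n$ is chosen, together with a bit $b_n\in 2$, in such a way that
\begin{equation}\label{dense}
\forall t\in T\ \ \forall b\in 2\ \ \exists n\ \
(s_n=t^\frown\bar 0\ldots\bar 0\ \wedge\ b_n=b).
\end{equation}
To ensure this, list as $(r_n,b_n)_{n\in\omega}$ all the pairs made of a word in the letters
$\bar j,\delta$ and of a bit, each pair occurring infinitely often. Let $s_n$ be $r_n$ padded with
$\bar 0$'s to length $n$ if $r_n\in\bigcup_{m\leq n}T_m$, and $\bar 0^n$ otherwise.

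For $\alpha\in[T]$, let $\lambda(\alpha)\in 2^{\leq\omega}$ list in order the bits $b_n$ for which
$\alpha(n)=\delta$. We set
$$\bS^\ep:=\{\alpha\in[T]\mid\lambda(\alpha)\in H_\ep\}.$$

\begin{proof}[Proof of Theorem \ref{exist}]
The levels of $T$ are finite. The graph ${\cal G}_{n+1}$ consists of disjoint copies of
${\cal G}_n$, one for each $j\in J_n$, and of the node $s_n{}^\frown\delta$. The $i$th neighbour of
this node lies in copy number $i$ if $i\in J_n$, and is a new vertex of degree one otherwise. So
no cycle is created, and $T$ is acyclic.

The map $\lambda$ is continuous on the $G_\delta$ set where its values are infinite. Thus
$(\bS^0,\bS^1)$ is a $\G$-simple pair, because $(H_0,H_1)$ is.

\step Suppose that $\bS^0$ is separated from $\bS^1$ by a set $D$ which is in $\G$ for a refinement
$\tau$. Let $L_i$ be the $i$th projection of $[T]$, a compact subset of $d^\omega$. The inclusion of
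$L_i$ into $(d^\omega,\tau_i)$ is Borel, so it is continuous on a set $\bigcap_mO_{i,m}$, where
$(O_{i,m})_{m\in\omega}$ is a decreasing sequence of dense open subsets of $L_i$ (8.38 in [K]).

Let $t\in T$, $i\in d$ with $i\leq\vert t\vert$, and $m\in\omega$. Then $t$ can be extended by constant
letters to some $t'\in T$ with $L_i\cap N_{t'_i}\subseteq O_{i,m}$. Indeed, $L_i\cap N_{t_i}$ is not empty,
so there are $\beta$ in this set and $l\geq\vert t\vert$ with
$L_i\cap N_{\beta\vert l}\subseteq O_{i,m}$. For $n\geq\vert t\vert$ we have $\beta(n)\in J_n$, since
$i\leq n$. So we can append to $t$ the letters $\overline{\beta(n)}$, for $\vert t\vert\leq n<l$.

\step We define $t^s\in T$ for $s\in 2^{<\omega}$, with $\vert t^s\vert\geq\vert s\vert$, starting
from $t^\emptyset:=\emptyset$. Let $\vert s\vert=m$ and $b\in 2$. We extend $t^s$ by constant letters
to some $t'$ such that $L_i\cap N_{t'_i}\subseteq O_{i,m}$ for each $i\in J_m$. We then apply
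(\ref{dense}) to $t'$ and $b$, and set $t^{s^\frown b}:=s_n{}^\frown\delta$.

The formula $\chi(x):=\bigcup_mt^{x\vert m}$ defines a continuous map $\chi:2^\omega\rightarrow[T]$
with $\lambda\big(\chi(x)\big)=x$. The $i$th coordinate of $\chi(x)$ is in $\bigcap_mO_{i,m}$, so
$\chi$ is $\tau$-continuous. Thus $\chi^{-1}(D)$ is in $\G(2^\omega)$ and separates $H_0$ from $H_1$,
contradicting Definition \ref{test}.(b).
\end{proof}

\section{The proof of Theorem \ref{reduce}}

\subsection{A Polish space of reductions}

If $X$ is Polish, then the space $C(2^\omega,X)$ of continuous maps is Polish for uniform
convergence, and evaluation is continuous. We will use Borel determinacy (20.5 in [K]) and the two
following facts, in which $W$ and $X$ denote Polish spaces.\medskip

\noindent - {\it Novikov's theorem} (29.22 in [K]). If $B\subseteq W\times X$ is analytic, then so is
$\{w\mid B_w\mbox{ is comeager}\}$.\smallskip

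\noindent - {\it The first reflection theorem} (35.10 in [K], passing to complements). Let $\cal F$ be
a family of subsets of $X$ such that $\{w\mid B_w\in{\cal F}\}$ is co-analytic for every $W$ and every
analytic $B\subseteq W\times X$. Then each analytic member of $\cal F$ is contained in a Borel member of
$\cal F$.

\begin{lem}\label{generic}
Let $X$ be a $0$-dimensional Polish space, and $A_0,A_1\subseteq X$ disjoint analytic sets which are not
separable by a $\G$ set. Then there is $\varphi\in C(2^\omega,X)$ such that $\varphi^{-1}(A_\ep)$ is
comeager in $H_\ep$ for each $\ep\in 2$.
\end{lem}

\begin{proof}
Let $\cal F$ be the family of the pairs of subsets of $X$, viewed as subsets of $X\times 2$, for
which there is no such $\varphi$. By Novikov's theorem, the first reflection theorem applies to
$\cal F$. So if the lemma fails, then there is a pair $(B_0,B_1)\in{\cal F}$ of Borel sets with
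$A_\ep\subseteq B_\ep$.

We view $X$, which is not empty, as the set of branches of a pruned tree on $\omega$. Consider the
Borel game in which Player 1 builds $z\in 2^\omega$ and Player 2 builds $x\in X$, one term at a
time. Player 2 wins if $z\in H_\ep\Rightarrow x\in B_\ep$ for each $\ep$. She has no winning
strategy, since $(B_0,B_1)\in{\cal F}$. So Player 1 has one. It gives a continuous map
$\psi:X\rightarrow H$ such that $\psi(x)\in H_\ep\Rightarrow x\notin B_\ep$. Then $\psi^{-1}(H_1)$ is
in $\G$ and separates $A_0$ from $A_1$, which is absurd.
\end{proof}

We now remove the exceptional meager set, in a way that depends continuously on a code for
it.\bigskip

\notation Let $(U_k)_{k\in\omega}$ list a basis for the fine topology of $H$, made of nonempty sets each
contained in $H_0$ or in $H_1$. We set
$${\cal C}:=\{c\in\omega^{\omega\times\omega}\mid\forall n,k\ \ U_{c(n,k)}\subseteq U_k\},\qquad
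G_c:=\bigcap_{n\in\omega}\ \bigcup_{k\in\omega}\ U_{c(n,k)}.$$
The set $\cal C$ is closed. In the next two results, $Z:=\Sigma^\omega$ for some nonempty countable set
$\Sigma$, and $(K_0,K_1)$ is a $\G$-simple pair of subsets of $Z$.

\begin{lem}\label{uniform}
There is a continuous map $g:{\cal C}\times Z\rightarrow 2^\omega$ such that $g(c,z)\in G_c\cap H_\ep$
whenever $c\in{\cal C}$ and $z\in K_\ep$.
\end{lem}

\begin{proof}
Fix an enumeration of $\omega\times\omega$. In round $j$ of the following game, Player 1 plays $z(j)$
and the value of $c\in{\cal C}$ at the $j$th pair. Player 2 then either plays a bit or passes. She wins
if her bits form an infinite sequence $x$, and $z\in K_\ep\Rightarrow x\in G_c\cap H_\ep$ for each
$\ep$. This game is Borel, and a winning strategy for Player 2 provides $g$. So suppose that Player 1
has a winning strategy.

For $\nu\in\omega^\omega$ and $x\in 2^\omega$, let $(c_{\nu,x},z_{\nu,x})$ be his answer when Player 2,
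for each $m$, passes $\nu(m)$ times and then plays $x(m)$. This answer is continuous in $(\nu,x)$. As he
wins,
\begin{equation}\label{wins}
\exists\ep\in 2\ \ \ (z_{\nu,x}\in K_\ep\ \wedge\ x\notin G_{c_{\nu,x}}\cap H_\ep).
\end{equation}
For each $n$, the set
$$O_n:=\Big\{(\nu,x)\in\omega^\omega\times H\ \Big\vert\ x\in\bigcup_kU_{c_{\nu,x}(n,k)}\Big\}$$
is open, $H$ having its fine topology. Let us check that it is dense. Let $s\in\omega^m$ and
$k\in\omega$. Passing to a smaller basic set, we may assume that $x\vert m$ is constant on $U_k$. If $q$
is large enough and $\nu\in N_{s^\frown q}$, then Player 1 has to play $c(n,k)$ before he sees $x(m)$. So
$c_{\nu,x}(n,k)$ has a constant value $l$ on $N_{s^\frown q}\times U_k$. Then
$N_{s^\frown q}\times U_l$ is contained in $O_n\cap(N_s\times U_k)$.

By the Kuratowski-Ulam theorem, there is $\nu$ such that $x\in G_{c_{\nu,x}}$ for comeager many $x\in H$.
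By (\ref{wins}), the continuous map $\psi:x\mapsto z_{\nu,x}$ sends $2^\omega$ into $K_0\cup K_1$, and
sends comeager many points of $H_\ep$ into $K_{1-\ep}$. So $\psi^{-1}(K_1)$ is in $\G$, comeager in $H_0$
and meager in $H_1$. This contradicts Definition \ref{test}.(b).
\end{proof}

\begin{thm}\label{family}
Let $X$ be a Polish space, and $A_0,A_1\subseteq X$ disjoint analytic sets. Then there are a Polish space
$Y$ and a continuous map $F:Y\times Z\rightarrow X$ such that\smallskip

\noindent (a) $F(y,z)\in A_\ep$ whenever $y\in Y$ and $z\in K_\ep$.\smallskip

\noindent (b) If $\tau$ is a finer $0$-dimensional Polish topology on $X$ and no set in $\G(X,\tau)$
separates $A_0$ from $A_1$, then $F(y,\cdot)$ is $\tau$-continuous for some $y\in Y$.
\end{thm}

\begin{proof}
Write $A_\ep=\bigcup_{\beta\in\omega^\omega}\bigcap_{n\in\omega}P^\ep_{\beta\vert n}$, where the sets
$P^\ep_s\subseteq X$ are closed (25.7 in [K]). Let $Y$ be the set of the triples $(\varphi,c,w)$, with
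$\varphi\in C(2^\omega,X)$, $c\in{\cal C}$ and $w\in\prod_{(n,k)\in\omega\times\omega}\omega^n$, such
that for all $n,k,n',k',\ep$,\medskip

(i) if $U_{c(n,k)}$ meets $U_{c(n',k')}$, then the sequences $w(n,k)$ and $w(n',k')$ are
compatible,\smallskip

(ii) if $U_k\subseteq H_\ep$, then $\varphi[U_{c(n,k)}]\subseteq P^\ep_{w(n,k)}$.\medskip

\noindent These conditions are closed, so $Y$ is Polish. With $g$ given by Lemma \ref{uniform}, we set
$$F\big((\varphi,c,w),z\big):=\varphi\big(g(c,z)\big).$$
(a) The point $x:=g(c,z)$ is in $G_c\cap H_\ep$. For each $n$, choose $k_n$ with $x\in U_{c(n,k_n)}$.
By (i), there is $\beta\in\omega^\omega$ with $\beta\vert n=w(n,k_n)$ for each $n$. By (ii),
$\varphi(x)\in\bigcap_nP^\ep_{\beta\vert n}\subseteq A_\ep$.\medskip

\noindent (b) Lemma \ref{generic}, applied in $(X,\tau)$, gives a $\tau$-continuous map $\varphi$. We
only have to find $c$ and $w$ with $(\varphi,c,w)\in Y$. By the Jankov-von Neumann theorem and 8.38 in
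[K], there are a dense $G_\delta$ subset $G$ of $H$ and a map $x\mapsto\beta_x$ from $G$ into
$\omega^\omega$, continuous for the fine topology, such that
$\varphi(x)\in\bigcap_nP^\ep_{\beta_x\vert n}$ if $x\in G\cap H_\ep$. Choose $c(n,k)$ so that
$U_{c(n,k)}\subseteq U_k$ and $\beta_x\vert n$ has a constant value $w(n,k)$ on $G\cap U_{c(n,k)}$. Then
(i) holds because $G$ is dense. So does (ii), since moreover $\varphi$ is continuous on $H$ and the
$P^\ep_s$'s are closed.
\end{proof}

\subsection{Acyclicity and closures}

From now on $T$ is an acyclic tree, $X:=\prod_{i\in d}X_i$, and $\pi_i$ denotes the $i$th projection. We
use the following facts (13.1--13.5 in [K]). Refinements do not change the Borel sets. Any countably many
refinements have a common finer one. If $B\subseteq X_i$ is Borel, then $\pi_i^{-1}(B)$ is clopen for some
refinement.

If ${\cal T}\subseteq T_n$, then a family $(x^t)_{t\in{\cal T}}$ of points of $X$ is {\it coherent} if
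$t_i=t'_i\Rightarrow x^t_i=x^{t'}_i$, for all $t,t'\in{\cal T}$ and $i\in d$.

\begin{lem}\label{amalg}
Let ${\cal T}\subseteq T_n$, and let $(\Theta_t)_{t\in{\cal T}}$ be analytic subsets of $X$. If
$\prod_{t\in{\cal T}}\Theta_t$ contains no coherent family, then neither does
$\prod_{t\in{\cal T}}\overline{\Theta_t}^{\,\tau}$, for some refinement $\tau$ (and hence for all the
finer ones).
\end{lem}

\begin{proof}
We argue by induction on the size of $\cal T$, which is nonempty by the assumption. We may assume that no
$\Theta_t$ is empty. Call a vertex $(i,s)$ of ${\cal G}_n$ {\it shared} if it is adjacent to at least two
members of $\cal T$. Some $t\in{\cal T}$ is adjacent to at most one shared vertex. Otherwise we could walk
forever through $\cal T$ and the shared vertices without backtracking, and we would get a cycle since
$\cal T$ is finite. Let ${\cal T}':={\cal T}\setminus\{t\}$.

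If $t$ is adjacent to no shared vertex, then there is no coherent family in
$\prod_{s\in{\cal T}'}\Theta_s$, and the induction assumption applies. So let $(i,t_i)$ be the shared
vertex, and $t'\in{\cal T}'$ with $t'_i=t_i$. The analytic set
$$Q:=\Big\{x^{t'}_i\ \Big\vert\ (x^s)_{s\in{\cal T}'}\in\prod_{s\in{\cal T}'}\Theta_s
\mbox{ is coherent}\Big\}$$
is disjoint from $\pi_i[\Theta_t]$. Lusin's theorem gives a Borel set $B$ separating $\pi_i[\Theta_t]$
from $Q$. If we replace $\Theta_{t'}$ with $\Theta_{t'}\cap\pi_i^{-1}(B)$, then no coherent family indexed
by ${\cal T}'$ is left. The induction assumption gives a refinement $\tau$, and we may assume that
$\pi_i^{-1}(B)$ is $\tau$-clopen.

Suppose that $(x^s)_{s\in{\cal T}}\in\prod_{s\in{\cal T}}\overline{\Theta_s}^{\,\tau}$ is coherent. As
$\pi_i^{-1}(B)$ is $\tau$-closed, $x^{t'}_i=x^t_i\in B$. As it is $\tau$-open, $x^{t'}$ is in the
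$\tau$-closure of $\Theta_{t'}\cap\pi_i^{-1}(B)$. This contradicts the choice of $\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{reduce}}

The $X_i$'s are nonempty, since $A_0$ and $A_1$ are not separable. We may assume that $[T]$ is nonempty,
since constant maps work otherwise.

\step Let $\Sigma$ consist of the countably many letters occurring in $T$ and of a new symbol $*$, and let
$Z:=\Sigma^\omega$. Let $K_\ep$ be the set of those $z\in Z$ that become an element of $S^\ep$ when the
$*$'s are erased. Erasing is continuous on the $G_\delta$ set where it leaves an infinite sequence, so
$(K_0,K_1)$ is $\G$-simple. Theorem \ref{family} gives $Y$ and $F$. We fix a complete metric on $Y$, and a
countable basis containing $Y$.

For $y\in Y$ and $r\in\Sigma^{<\omega}$, we set $y[r]:=F(y,r*^\infty)$. If $\tau$ is a refinement, then
we set
$$Y_\tau:=\big\{y\in Y\ \big\vert\ \forall r\in\Sigma^{<\omega}\ \forall a\in\Sigma\ \ \
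y[r*^ka]\rightarrow y[r]\mbox{ for }\tau\mbox{ as }k\rightarrow\infty\big\}.$$
This set is Borel, and it decreases as $\tau$ gets finer. It is nonempty by Theorem \ref{family}.(b) and
the assumption on $A_0,A_1$.

\step An $n$-{\it configuration} is a family $(r_t,V_t)_{t\in T_n}$, where $r_t\in\Sigma^{<\omega}$ and
$V_t$ is a basic open subset of $Y$. A $\tau$-{\it realization} of it is a family of points
$y_t\in V_t\cap Y_\tau$ such that $(y_t[r_t])_{t\in T_n}$ is coherent. The configuration is {\it large} if
it has a $\tau$-realization for every refinement $\tau$. Thus the $0$-configuration $(\emptyset,Y)$ is
large. An {\it extension} of an $n$-configuration is an $(n+1)$-configuration such that, for each
$ta\in T_{n+1}$,
$$r_{ta}=r_t*^ka\ \mbox{ for some }k,\qquad\overline{V_{ta}}\subseteq V_t,\qquad
\mbox{diam}(V_{ta})\leq 2^{-n}.$$

\noindent{\bf Claim.} {\it Every large configuration has a large extension.}\medskip

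Suppose that $(r_t,V_t)_{t\in T_n}$ is a counterexample. As $T_{n+1}$ is finite, there are only countably
many extensions. So there is a single refinement $\tau$ such that none of them has a $\tau$-realization.
For $ta\in T_{n+1}$, consider the analytic set
$$\Theta_{ta}:=\{y[r_t*^ka]\mid y\in V_t\cap Y_\tau\ \wedge\ k\in\omega\}.$$
There is no coherent family in the product of these sets. Indeed, the corresponding $k$'s, together with small
basic neighbourhoods of the corresponding $y$'s, would form an extension with a $\tau$-realization. By Lemma
\ref{amalg}, there is a refinement $\tau'$ finer than $\tau$ such that there is no coherent family in the
product of the $\tau'$-closures.

Now let $(y_t)_{t\in T_n}$ be a $\tau'$-realization of our large configuration, and set
$x^{ta}:=y_t[r_t]$. As $y_t\in V_t\cap Y_{\tau'}\subseteq V_t\cap Y_\tau$, the point $x^{ta}$ is the
$\tau'$-limit of the points $y_t[r_t*^ka]$ of $\Theta_{ta}$. The family $(x^{ta})_{ta\in T_{n+1}}$ is
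coherent, since $(ta)_i=(t'a')_i$ implies $t_i=t'_i$. This is a contradiction.\hfill$\diamond$

\step The claim gives $(r_t,V_t)_{t\in T}$ whose levels are large configurations, each extending the
previous one. For $\alpha\in[T]$, let $y_\alpha$ be the unique point of $\bigcap_nV_{\alpha\vert n}$, and set
$$z_\alpha:=\bigcup_nr_{\alpha\vert n},\qquad f(\alpha):=F(y_\alpha,z_\alpha).$$
The map $f:[T]\rightarrow X$ is continuous. Erasing the $*$'s from $z_\alpha$ gives $\alpha$. So if
$\alpha\in S^\ep$, then $z_\alpha\in K_\ep$, and $f(\alpha)\in A_\ep$ by Theorem \ref{family}.(a).

\step It remains to see that $f$ is the restriction of a product map. Let $\alpha,\beta\in[T]$ with
$\alpha_i=\beta_i$. A realization of the $n$th configuration provides $y^n\in V_{\alpha\vert n}$ and
$\tilde y^n\in V_{\beta\vert n}$ such that
$$F(y^n,r_{\alpha\vert n}*^\infty)_i=F(\tilde y^n,r_{\beta\vert n}*^\infty)_i.$$
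Letting $n$ tend to infinity, we get $f(\alpha)_i=f(\beta)_i$, by continuity of $F$. So there is a map
$f_i$ on $\pi_i\big[[T]\big]$ with $f_i(\alpha_i)=f(\alpha)_i$ for each $\alpha\in[T]$. As $[T]$ is compact,
$\pi_i$ is a quotient map from $[T]$ onto this closed subset of $d^\omega$, so $f_i$ is continuous. Composing
with a continuous retraction, we extend $f_i$ to $d^\omega$. These maps witness that
$(S^0,S^1)\leq(A_0,A_1)$.\hfill$\square$\bigskip

This completes the proof of Theorem \ref{main}.

\section{Complements}

In [L2], Theorem \ref{main} is specified by two statements, numbered 1.7 and 1.8 there. We check that both
follow from what precedes. In this section $\La$ is a non self-dual Wadge class of Borel sets. When we
mention $\Delta(\La):=\La\cap\check\La$, we assume, as in [L2], that it is a Wadge class or a class
$\Del{\xi}$.

\step The trees with {\it suitable levels} of [L2] are those with finite levels satisfying two conditions.
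First, distinct members of $T_n$ have at most one common coordinate. Second, if $L\geq 3$ distinct members
of $T_n$ are arranged in a circle in which neighbours have a common coordinate, then three of them have a
common coordinate. These are exactly the acyclic trees.

Indeed, assume both conditions, and take a shortest cycle in ${\cal G}_n$, of length $2L$. Then $L\geq 3$, so
some vertex $(i,s)$ is adjacent to three nodes of the cycle, and this yields a shorter cycle. Conversely,
assume that ${\cal G}_n$ has no cycle. The first condition is clear. A circle gives a closed walk in
${\cal G}_n$, which has to backtrack at some member of the circle. This member and its two neighbours have a
common coordinate.

\step If $S\in\La([T])$, then $(S,[T]\setminus S)$ is $\check\La$-simple. If $S^0,S^1\in\La([T])$ are
disjoint, then $(S^0,S^1)$ is $\Delta(\La)$-simple. So Theorem \ref{reduce} contains Theorem 1.8 of [L2],
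which says that any such pair can serve in Theorem \ref{main}, for $\check\La$ or $\Delta(\La)$ respectively,
as soon as it is not itself potentially separable.

\step Theorem 1.7 of [L2] asserts that such pairs exist, assuming in the second case that $\La$ does not have
the separation property. Let $T$ and $(\bS^0,\bS^1)$ be given by Theorem \ref{exist} for a class $\G$, and let
$B_0,B_1\subseteq\omega^\omega$ be disjoint Borel sets not separable by a $\G$ set. Consider the game of Lemma
\ref{generic}, where Player 1 now builds a branch of $T$ and $(\bS^0,\bS^1)$ replaces $(H_0,H_1)$. Player 1
cannot win, since $(\bS^0,\bS^1)$ is $\G$-simple. So there is a continuous map $h:[T]\rightarrow\omega^\omega$
with $\bS^\ep\subseteq h^{-1}(B_\ep)$, and no $\pot(\G)$ set separates $h^{-1}(B_0)$ from $h^{-1}(B_1)$.

In the first case we take $\G:=\check\La$, a $\La$-complete set $B_0$, and $B_1:=\neg B_0$. In the second case
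we take $\G:=\Delta(\La)$, and two disjoint $\La$ sets witnessing the failure of the separation property.

\section{References}

\noindent [C-Me-M\"u]\ \ R. Carroy, A. Medini and S. M\"uller, Constructing Wadge classes,
{\it Bull. Symb. Log.} 28 (2022); arXiv:1907.07612

\noindent [Da-G-H-T]\ \ A. Day, N. Greenberg, M. Harrison-Trainor and D. Turetsky, An effective classification
of Borel Wadge classes, arXiv:2211.07961

\noindent [D-SR]\ \ G. Debs and J. Saint Raymond, Borel liftings of Borel sets: some decidable and undecidable
statements, {\it Mem. Amer. Math. Soc.} 187, 876 (2007)

\noindent [G-L-T-Z]\ \ N. Greenberg, D. Lecomte, D. Turetsky and M. Zelen\'y, Topology, forcing, and graph
colourings, arXiv:2604.05554

\noindent [K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer-Verlag, 1995

\noindent [K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, Borel chromatic numbers,
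{\it Adv. Math.} 141 (1999), 1-44

\noindent [Ki-Mo]\ \ T. Kihara and A. Montalb\'an, On the structure of the Wadge degrees of bqo-valued Borel
functions, {\it Trans. Amer. Math. Soc.} 371 (2019); arXiv:1705.07802

\noindent [L1]\ \ D. Lecomte, How can we recognize potentially ${\bf\Pi}^0_\xi$ subsets of the plane?,
{\it J. Math. Log.} 9 (2009)

\noindent [L2]\ \ D. Lecomte, Potential Wadge classes, {\it Mem. Amer. Math. Soc.} 221, 1038 (2013); we use the
numbering of the 2010 preprint arXiv:1002.1455

\noindent [Lo1]\ \ A. Louveau, A separation theorem for $\Sigma^1_1$ sets, {\it Trans. Amer. Math. Soc.} 260
(1980), 363-378

\noindent [Lo2]\ \ A. Louveau, Some results in the Wadge hierarchy of Borel sets, {\it Cabal Seminar 79-81,
Lecture Notes in Math.} 1019 (1983), 28-55

\noindent [Lo-SR1]\ \ A. Louveau and J. Saint Raymond, Borel classes and closed games: Wadge-type and
Hurewicz-type results, {\it Trans. Amer. Math. Soc.} 304 (1987), 431-467

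\noindent [Lo-SR2]\ \ A. Louveau and J. Saint Raymond, The strength of Borel Wadge determinacy, {\it Cabal
Seminar 81-85, Lecture Notes in Math.} 1333 (1988), 1-30

\noindent [M\'a]\ \ T. M\'atrai, On the closure of Baire classes under transfinite convergences,
{\it Fund. Math.} 183 (2004), 157-168

\noindent [Mi]\ \ B. D. Miller, The graph-theoretic approach to descriptive set theory,
{\it Bull. Symb. Log.} 18 (2012), 554-575

\end{document}
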